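# The spectrum of the pairwise-complete covariance matrix under arbitrary missingness patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurczak and Rohde determined the spectral distribution of the pairwise-complete sample covariance matrix when the population covariance is diagonal and entries are missing independently. We remove both restrictions. One matrix equation describes the spectral distribution for any bounded population covariance and any deterministic missingness pattern satisfying mild counting conditions. When every pair of variables is observed together in a positive fraction of the sample, the whole spectrum approaches the support of the resulting measure in Hausdorff distance, under the optimal fourth moment condition. Applications include a new limit law for observation probabilities of order $n^{-1/2}$ and the exact positive-definiteness threshold for block designs.

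## 1. Setting and results

Let $(x_{ak})_{a,k\ge1}$ be iid copies of a real variable $x$ with mean 0 and variance 1. Let $T\succeq0$ be a real $d\times d$ matrix, and put $x_k=(x_{ak})_{a\le d}$ and $Y_k=T^{1/2}x_k$ for $k\le n$. Limits are taken as $d\to\infty$, with $n=n(d)$.

A *pattern* $\varepsilon\in\{0,1\}^{d\times n}$ records which entries are observed. With $N_{ij}=\sum_k\varepsilon_{ik}\varepsilon_{jk}$ and the convention $1/0=0$, the two estimators are
$$\hat\Sigma_{ij}=\frac1{N_{ij}}\sum_k\varepsilon_{ik}\varepsilon_{jk}Y_{ik}Y_{jk},\qquad \hat T_{ij}=\frac1{N_{ij}}\sum_k\varepsilon_{ik}\varepsilon_{jk}(Y_{ik}-\bar Y_i)(Y_{jk}-\bar Y_j),$$
where $\bar Y_i=N_{ii}^{-1}\sum_k\varepsilon_{ik}Y_{ik}$. We abbreviate "empirical spectral distribution" to ESD.

### Previous results

Jurczak and Rohde [1] take $T$ diagonal and the $\varepsilon_{ik}$ independent Bernoulli$(p_i)$. Put $S=\operatorname{diag}((p_i^{-1}-1)T_{ii})$ and $R=T+S$. They assume that $d/n$ and $\|R\|$ are bounded and that the empirical laws of the $1/p_i$ are tight. Their main theorem approximates the ESD of either estimator by the measure with Stieltjes transform $d^{-1}\operatorname{tr}X$, where
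$$X=\Big(\frac{R}{1+e}-S-z\Big)^{-1},\qquad e=\frac1n\operatorname{tr}RX,\qquad \operatorname{Im}e\ge0.\tag{1}$$
They also find the limits of the extreme eigenvalues of $\hat\Sigma$ when $T$ is scalar, $p_i\equiv p$ and $d/n\to y\in(0,1)$. The smallest eigenvalue has a positive limit exactly when $y<(1-\sqrt{1-p})^2$.

Li, Pan, Yin and Zhou [2] allow non-diagonal $T$. For sub-Gaussian data and independent Bernoulli missingness, they prove a limit law, absence of outliers and a central limit theorem. However, they treat the zero-filled Gram matrix, in which $N_{ij}$ is replaced by $n$, and they point to the normalization by $N_{ij}$ as an obstacle. Cheng, Li, Yin and Zhang [3] study spikes of the same Gram matrix.

General results on Gram matrices, such as [4] for deterministic masks and the local laws [5, 6] for dependent coordinates, concern sums of rank-one matrices. For a general pattern, one sample contributes to $\hat\Sigma$ a matrix that can be indefinite, of high rank, and of norm of order one. To my knowledge, neither the limiting ESD nor the spectral edges of $\hat\Sigma$ were known for general patterns.

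### New results

Fix a scale $s=s(d)\in(0,1]$; the main case is $s=1$. Define
$$w_{ijk}=s\,\frac{\varepsilon_{ik}\varepsilon_{jk}}{N_{ij}},\qquad A_k=(w_{ijk})_{i,j},\qquad \Lambda_a=\operatorname{diag}(T^{1/2}e_a),\qquad \mathcal T(B)=T\circ B,$$
where $\circ$ is the entrywise product. Put
$$Q_k(X)=A_k\big(I+\mathcal T(X)A_k\big)^{-1},\qquad \mathcal R(X)=\sum_{k}\mathcal T(Q_k(X)).$$
We show in Proposition 6 that, for $z\in\mathbb C^+$, the equation
$$M=(\mathcal R(M)-z)^{-1}\tag{2}$$
has a unique solution with $\operatorname{Im}M\succ0$, and that $d^{-1}\operatorname{tr}M(z)$ is the Stieltjes transform of a probability measure $\mu_d$.

**Theorem 1 (spectral distribution).** Let the pattern be deterministic. Suppose that, for a constant $K$:

- **(B)** $\|T\|\le K$, $\ \max_i\sum_{j,k}w_{ijk}^2\le K$ and $\max_k\sum_{i,j}w_{ijk}^2\le K$.
- **(S)** $\delta^2:=\max\big\{\max_{i,j}\sum_kw_{ijk}^2,\ \max_{i,k}\sum_jw_{ijk}^2\big\}\to0$.
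- **(M)** Either $\mathbb Ex^4<\infty$, or $\sum_{a,k}\|\Lambda_aA_k\Lambda_a\|_1\le Kd$, where $\|\cdot\|_1$ is the trace norm.

Then the Lévy distance between $\mu_d$ and the ESD of $s\hat\Sigma$ or $s\hat T$ tends to 0 in probability. If $T$ is diagonal, (M) is automatic and the convergence is almost sure.

For $s=1$ and bounded $\|T\|$, conditions (B) and (S) hold as soon as $\min_{i,j}N_{ij}\ge cd$ for some $c>0$.

**Theorem 2 (the whole spectrum).** Let $s=1$, $\mathbb Ex^4<\infty$, $\|T\|\le K$ and $d\le Kn$. Take any deterministic pattern with $\min_{i,j}N_{ij}\ge cn$, where $c\in(0,1]$ is fixed. Then
$$d_{\mathrm{Hausdorff}}\big(\operatorname{spec}\hat\Sigma,\ \operatorname{supp}\mu_d\big)\to0\quad\text{almost surely}.$$
In particular, $\lambda_{\min}(\hat\Sigma)-\min\operatorname{supp}\mu_d$ and $\lambda_{\max}(\hat\Sigma)-\max\operatorname{supp}\mu_d$ tend to 0 almost surely.

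The fourth moment is needed already for complete data [7, Chapter 5]. By conditioning, both theorems apply to random patterns that are independent of the data, whatever the dependence within the pattern. For example, they cover any such dropout mechanism that leaves a positive fraction of complete samples. Like the edge result of [1], Theorem 2 concerns $\hat\Sigma$ only.

The first corollary shows that Theorem 1 contains the main theorem of [1]. The non-diagonal extension was anticipated in a remark there, without proof.

**Corollary 3.** Under the assumptions of [1] listed above, but with $T$ not necessarily diagonal, the approximation (1) holds in probability. It holds almost surely for diagonal $T$. Only two moments are needed.

**Corollary 4 (sparse sampling).** Let $T_{ii}=1$, $\|T\|\le K$ and $\mathbb Ex^4<\infty$. Let the $\varepsilon_{ik}$ be iid Bernoulli$(p)$, with $d/n\to y\in(0,\infty)$ and $np^2\to\lambda\in(0,\infty)$. Put
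$$\rho=1-e^{-\lambda},\qquad \sigma^2=y\lambda^2\operatorname{Var}\frac1{1+\mathsf N},\qquad \mathsf N\sim\mathrm{Poisson}(\lambda).$$
Then the ESDs of $p\hat\Sigma$ and $p\hat T$ converge in probability to the law whose Stieltjes transform $m$ satisfies
$$z=-\frac1m+\frac{\rho}{1+y\rho m}-\rho-\sigma^2m.$$

This law is the free convolution of a centered Marchenko–Pastur law with a semicircle law of variance $\sigma^2>0$. Laws of this form also occur for kernel matrices [8].

**Corollary 5 (block designs).** Let $T=I$, $\mathbb Ex^4<\infty$ and $d/n\to y\in(0,\infty)$. Fix $2\le r<g$ and split the variables into $g$ equal groups. Observe $r$ groups in each sample, using every choice of groups equally often, and put $q=1-r/g$. Then, almost surely,
$$\lambda_{\min}(\hat\Sigma)\to\max_{0<u<(r-1)/q}\frac{h(u)-y}{(1-q)u},\qquad h(u)=\frac u{1+u}-\frac{qu}{1-qu/(r-1)}.$$
The limit is positive if and only if
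$$y<\frac{(1-\sqrt q)^2}{1+q/(r-1)}.$$

This threshold is strictly below the threshold $(1-\sqrt q)^2$ for independent missingness at the same rate.

**Methods.** Theorem 1 uses the Gaussian tools of [9] and Lindeberg replacement as in [10]. For Theorem 2 we replace deterministic self-energies by samples one at a time, so that the resolvent is nearly a martingale. This is a discrete analogue of the method of characteristics [11]. Detecting the spectrum through high resolvent moments is an idea from [12].

## 2. The equation

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $C$ for constants independent of $d$. Put $\eta=\operatorname{Im}z$, $\alpha_{ik}=A_ke_i$ and $D_k=\operatorname{diag}(Y_k)=\sum_ax_{ak}\Lambda_a$. Then
$$H:=s\hat\Sigma=\sum_kH_k,\qquad H_k=D_kA_kD_k,\qquad \mathcal T(B)=\sum_a\Lambda_aB\Lambda_a=\mathbb E\,D_kBD_k .$$
Let $G=(H-z)^{-1}$.

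The map $\mathcal T$ is positive and satisfies $\operatorname{tr}\mathcal T(B)B'=\operatorname{tr}B\mathcal T(B')$. We often use the Cauchy–Schwarz inequality
$$\Big\|\sum_tU_tBV_t\Big\|\le\Big\|\sum_tU_tU_t^*\Big\|^{1/2}\|B\|\,\Big\|\sum_tV_t^*V_t\Big\|^{1/2}.\tag{3}$$
It shows that $\mathcal T$ has norm at most $\|T\|$ for the operator norm, and hence also for the trace norm. Since $T\circ uv^\top=\operatorname{diag}(u)T\operatorname{diag}(v)$, it also gives Schur's bound
$$\Big\|\sum_k\mathcal T(U_kV_k)\Big\|\le\|T\|\max_i\Big(\sum_k\|e_i^\top U_k\|^2\Big)^{1/2}\max_j\Big(\sum_k\|V_ke_j\|^2\Big)^{1/2}.\tag{4}$$
In particular, under (B),
$$\Big\|\sum_k\mathcal T(A_kB_kA_k)\Big\|\le C\max_k\|B_k\|.\tag{5}$$
Finally, $Q_k(X)=(I+A_k\mathcal T(X))^{-1}A_k$, and
$$Q_k(X')-Q_k(X)=Q_k(X)\,\mathcal T(X-X')\,Q_k(X').\tag{6}$$

**Proposition 6.** Equation (2) has a unique solution with $\operatorname{Im}M\succ0$. It is complex symmetric and analytic in $z$, and $d^{-1}\operatorname{tr}M$ is the Stieltjes transform of a probability measure $\mu_d$. Put $Q_k=Q_k(M)$, $\Pi=\operatorname{Im}M/\eta$ and $\varrho=\operatorname{dist}(z,\operatorname{supp}\mu_d)$. Then
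$$\|M\|\le\varrho^{-1},\qquad \|M'\|\le\|\Pi\|\le\varrho^{-2},\qquad Q_k=A_k-A_kJ_kA_k\ \text{ with }\ \|J_k\|\le\|T\|/\varrho.\tag{7}$$
Moreover $\operatorname{Im}Q_k\preceq0$, and
$$\Pi=MM^*+\mathcal L_z(\Pi),\qquad \mathcal L_z(B):=M\sum_k\mathcal T\big(Q_k\mathcal T(B)Q_k^*\big)M^*.\tag{8}$$

*Proof.* Take free standard semicircular elements $\mathsf x_{ak}$ in a $C^*$-algebra with a faithful tracial state $\varphi$, and put $\mathsf E=\mathrm{id}\otimes\varphi$. Define
$$\mathsf D_k=\sum_a\Lambda_a\otimes\mathsf x_{ak},\qquad \mathsf h=\sum_k\mathsf D_kA_k\mathsf D_k,\qquad \mathsf g=(\mathsf h-z)^{-1},$$
and set $M=\mathsf E\mathsf g$ and $J_k=\mathsf E[\mathsf D_k\mathsf g\mathsf D_k]$.

The free Wick rule [13] says that, for a monomial $f$, $\mathsf E[\mathsf x_{ak}f]$ is the sum of $\mathsf E[f_1]\mathsf E[f_2]$ over all factorizations $f=f_1\mathsf x_{ak}f_2$. Also $\mathsf E[\mathsf D_k\mathsf g]=\mathsf E[\mathsf g\mathsf D_k]=0$, by the symmetry $\mathsf D_k\mapsto-\mathsf D_k$. Expanding $\mathsf g$ for large $|z|$ and continuing analytically, we obtain
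$$I+zM=\mathsf E[\mathsf h\mathsf g]=\sum_k\mathcal T(A_k-A_kJ_kA_k)M,\qquad J_k=\mathcal T(M)(I-A_kJ_k).$$
The second identity gives $(I+\mathcal T(M)A_k)^{-1}=I-J_kA_k$, so the first is (2).

Let $\mu_d$ be the distribution of $\mathsf h$. By faithfulness its support is $\operatorname{spec}\mathsf h$, so $\|\mathsf g\|=1/\varrho$. We have $\Pi=\mathsf E[\mathsf g\mathsf g^*]\succ0$, $M'=\mathsf E[\mathsf g^2]$ and $\mathsf E\mathsf D_k^2=\mathcal T(I)$. Thus (7) follows by Cauchy–Schwarz.

For any solution, (6) gives $\operatorname{Im}Q_k=-Q_k\mathcal T(\operatorname{Im}M)Q_k^*$. This yields (8), and the same identity holds with the adjoints on the left.

Let $\tilde M$ be a second solution. By (6), $M-\tilde M=\sum_tU_t(M-\tilde M)V_t$, where $t=(k,a,b)$, $U_t=M\Lambda_aQ_k\Lambda_b$ and $V_t=\Lambda_b\tilde Q_k\Lambda_a\tilde M$. By (8), $\sum U_t\Pi U_t^*\prec\Pi$ and $\sum V_t^*\tilde\Pi V_t\prec\tilde\Pi$. So (3) shows that $\Pi^{-1/2}(M-\tilde M)\tilde\Pi^{-1/2}$ is fixed by a strict linear contraction, and it vanishes. Since $M^\top$ is also a solution, $M=M^\top$. ∎

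**Lemma 7 (stability).** Assume (B). There is $\eta_0(K)$ such that, if $\eta\ge\eta_0$ and $\|X\|\le1/\eta$, then
$$\|X-M\|_1\le\|I-(\mathcal R(X)-z)X\|_1.$$
The measures $\mu_d$ are tight.

*Proof.* For large $\eta$, both $\mathcal T(X)A_k$ and $\mathcal T(M)A_k$ have norm at most $1/2$. By (5), (6) and duality, $\|\mathcal R(X)-\mathcal R(M)\|_1\le C\|X-M\|_1$. The first claim now follows from
$$M-X=M\big[I-(\mathcal R(X)-z)X\big]+M\big[\mathcal R(X)-\mathcal R(M)\big]X.$$
Since $\|\sum_k\mathcal T(A_k)\|_F\le\|T\|_F$, (5) and (7) give $\|\mathcal R(M)\|_1\le Cd$. Hence
$$\int\frac{t^2}{t^2+\eta^2}\,d\mu_d(t)\le d^{-1}\big|\operatorname{tr}(I+i\eta M(i\eta))\big|\le C/\eta,$$
which proves tightness. ∎

We also record an estimate used for truncation. Let $\xi=f(x)$ have mean 0 and variance 1, and let $(x_a,\xi_a)$ be iid copies of $(x,\xi)$. The variables $x_ax_b-\xi_a\xi_b$, $a\le b$, are centered and uncorrelated. So, for coefficients in any Hilbert space,
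$$\begin{aligned}\mathbb E\Big\|\sum_{a\ne b}(x_ax_b-\xi_a\xi_b)c_{ab}\Big\|^2&\le8\,\mathbb E(x-\xi)^2\sum_{a,b}\|c_{ab}\|^2,\\ \mathbb E\Big\|\sum_a(x_a^2-\xi_a^2)c_{aa}\Big\|^2&=\mathbb E(x^2-\xi^2)^2\sum_a\|c_{aa}\|^2,\end{aligned}\tag{9}$$
where the second line requires fourth moments.

## 3. Proof of Theorem 1

Fix $z$ with $\eta\ge\eta_0$. By tightness and the continuity theorem for Stieltjes transforms, it suffices to prove that $d^{-1}\operatorname{tr}(G-M)\to0$ for each such $z$.

### Step 1: variance bounds for Gaussian data

Let $Z_i$ be the $n\times d$ matrix with rows $(D_k\alpha_{ik})^\top$. Separating the diagonal and off-diagonal entries of $Z_iZ_i^\top$ gives
$$\mathbb E\|Z_iZ_i^\top\|_F^2\le C\sum_k\|\alpha_{ik}\|^4+\|T\circ T\|\sum_j\Big(\sum_kw_{ijk}^2\Big)^2\le C\delta^2.$$
Hence $\mathbb E\|Z_i\|^2\le C\delta$.

Put $P_k=A_kD_kG$ and $\hat Q_k=A_k-A_kD_kGD_kA_k$. We have $(P_k)_{ij}=(Z_iGe_j)_k$ and $\sum_jT_{ij}^2\le C$. Together with (B), this gives
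$$\sum_k\mathbb E\|\mathcal T(P_k)\|_F^2\le C\delta d,\qquad \sum_k\mathbb E\big(\|P_k\|_F^2+\|\hat Q_k\|_F^2\big)\le Cd.\tag{10}$$

Since $\partial H/\partial Y_{jk}=e_j(D_k\alpha_{jk})^\top+(D_k\alpha_{jk})e_j^\top$, the Gaussian Poincaré inequality gives
$$\operatorname{Var}(u^\top Gv)\le C\,\mathbb E\sum_j\|Z_j\|^2\big(|(Gu)_j|^2\|v\|^2+|(Gv)_j|^2\|u\|^2\big).\tag{11}$$
Averaging over $u=v=e_l$ shows that $\operatorname{Var}(d^{-1}\operatorname{tr}G)\le C\delta$.

Let $\bar G=\mathbb EG$ and $G^\circ=G-\bar G$, and let $B$ be deterministic with $\|B\|\le1$. The $(i,l)$ entry of $A_k\mathcal T(G^\circ B)$ is $u_{ikl}^\top G^\circ Be_l$, where $u_{ikl}=\alpha_{ik}\circ Te_l$. By (B),
$$\sum_{i,k}\|u_{ikl}\|^2\le C,\qquad \sum_{i,k,l}u_{ikl}u_{ikl}^\top=\Big(\sum_kA_k^2\Big)\circ T^2\preceq CI.$$
Summing (11) therefore yields
$$\sum_k\mathbb E\|A_k\mathcal T(G^\circ B)\|_F^2\le C\delta d.\tag{12}$$

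### Step 2: the equation for Gaussian data

We have $\partial G/\partial x_{ak}=-G(\Lambda_aA_kD_k+D_kA_k\Lambda_a)G$. Integrating by parts in the leftmost $D_k$ gives
$$\begin{aligned}\mathbb E[H_kG]&=\mathbb E\big[\mathcal T(\hat Q_k)G-\mathcal T(P_k)P_k\big],\\ \mathbb E[D_kGD_k]A_k&=\mathbb E\big[\mathcal T(G)\hat Q_k-\mathcal T(P_k^\top)P_k^\top\big].\end{aligned}$$
Multiply the second identity on the left by $A_k$ and solve for $\mathbb E\hat Q_k$:
$$\mathbb E\hat Q_k-Q_k(\bar G)=Q_k(\bar G)\,\mathbb E\big[\mathcal T(P_k^\top)P_k^\top-\mathcal T(G^\circ)\hat Q_k\big].$$
By (10) and (12), the trace norms of these matrices sum to at most $C\delta^{1/2}d$.

Summing the first identity over $k$ gives
$$\begin{aligned}I-(\mathcal R(\bar G)-z)\bar G={}&\sum_k\mathcal T\big(\mathbb E\hat Q_k-Q_k(\bar G)\big)\bar G-\sum_k\mathbb E[\mathcal T(P_k)P_k]\\&+\sum_k\mathbb E\big[\mathcal T(\hat Q_k-A_k)G^\circ\big].\end{aligned}$$
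The first two sums have trace norm at most $C\delta^{1/2}d$. The trace of the third against $B$ is $-\sum_k\mathbb E\operatorname{tr}(P_kD_kA_kU)$, where $U=\mathcal T(G^\circ B)$. Since $\|U\|\le C$, Cauchy–Schwarz and (12) give
$$\sum_k\mathbb E\|D_kA_kU\|_F^2=\sum_{i,k}\mathbb E\,Y_{ik}^2\|\alpha_{ik}^\top U\|^2\le C\sum_{i,k}\|\alpha_{ik}\|\big(\mathbb E\|\alpha_{ik}^\top U\|^2\big)^{1/2}\le C\delta^{1/2}d.$$
So the third sum has trace norm at most $C\delta^{1/4}d$. Lemma 7 gives $\|\bar G-M\|_1\le C\delta^{1/4}d$. With Step 1, this proves that $d^{-1}\operatorname{tr}(G-M)\to0$ in $L^2$.

### Step 3: bounded entries

Let $f=|d^{-1}\operatorname{tr}(G-M)|^2$, and let primes denote derivatives in $x_{ak}$. Then $H'=\Lambda_aA_kD_k+D_kA_k\Lambda_a$, $H''=2\Lambda_aA_k\Lambda_a$ and $H'''=0$. Differentiating the resolvent gives
$$|f'''|\le Cd^{-1}\big(\|H'\|_F^3+\|H'\|_F\|H''\|_F\big).$$
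Conditions (B) and (S) imply
$$\|\Lambda_aA_k\|_F\le C\delta,\qquad \sum_{a,k}\|\Lambda_aA_k\|_F^2\le Cd,\qquad \sum_{a,k}\|\Lambda_aA_k\Lambda_a\|_F^2\le C\delta^2d.\tag{13}$$

Replace the entries by Gaussians one at a time, using Taylor's formula with third-order integral remainder. In every intermediate array, each fixed $L^p$ norm of $\|H'\|_F$ is at most $C\|\Lambda_aA_k\|_F$. By (13), the total change in $\mathbb Ef$ is $O(\delta)$.

### Step 4: truncation

Let $\xi$ be $x$ truncated at a fixed level, centered and standardized. Write
$$H(x)-H(\xi)=\sum_{k,a,b}(x_{ak}x_{bk}-\xi_{ak}\xi_{bk})\Lambda_aA_k\Lambda_b.$$
By (9) and $\|\cdot\|_1\le\sqrt d\,\|\cdot\|_F$, the part with $a\ne b$ has expected trace norm at most $Cd\|x-\xi\|_{L^2}$.

For the part with $a=b$, the same bound follows from the triangle inequality under the second alternative in (M). Under the first alternative, (9) and (13) give the bound $C\delta d$.

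Traces of resolvents are $\eta^{-2}$-Lipschitz in trace norm. Letting $d\to\infty$ and then raising the truncation level proves the theorem for $\hat\Sigma$.

### Step 5: centering and almost sure convergence

We have $\hat\Sigma_{ij}-\hat T_{ij}=\bar Y_iU_{ij}+\bar Y_jU_{ji}$, where
$$U_{ij}=1_{\{N_{ij}>0\}}\Big(N_{ij}^{-1}\sum_k\varepsilon_{ik}\varepsilon_{jk}Y_{jk}-\tfrac12\bar Y_j\Big).$$
Here $\mathbb EU_{ij}^2\le C/N_{ij}$ and $\mathbb E\bar Y_i^2\le C/N_{ii}$. Also $\sum_js^2/N_{ij}=\sum_k\|\alpha_{ik}\|^2\le N_{ii}\delta^2$. Bounding the trace norm by the sum of the row norms gives $\mathbb E\|s(\hat\Sigma-\hat T)\|_1\le C\delta d$. This proves the claim for $\hat T$.

If $T$ is diagonal, the sum in (M) is at most $\operatorname{tr}T$. The rows of the data are then independent, and changing one row changes either estimator by rank at most two. The Stieltjes transform therefore changes by at most $C/d$. McDiarmid's inequality and the Borel–Cantelli lemma give almost sure convergence. ∎

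## 4. Proof of Theorem 2

In this section $|w_{ijk}|\le C/n$, condition (B) holds, and $\sum_k\mathcal T(A_k)=T$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-j})$ for every $j$.

### 4.1 Three lemmas

Let $\gamma(B)$ be the factorization norm: the minimum of $\max_i\|e_i^\top U\|\cdot\max_j\|Ve_j\|$ over all factorizations $B=UV$. It is a norm and is submultiplicative under $\circ$. It satisfies $\gamma(B)\le\sqrt d\max|B_{ij}|$, and (4) gives $\|\mathcal T(B)\|\le\|T\|\gamma(B)$.

The trivial bound on $\gamma(A_k)$ is $Cn^{-1/2}$. The next lemma gains a power of $n$ for every pattern. Put
$$\beta=c/4,\qquad \gamma_n=n^{-1/2-\beta}.$$

**Lemma 8.** $\gamma(A_k)\le C\gamma_n$.

*Proof.* Since $(N_{ij})=\varepsilon\varepsilon^\top$, the matrix $B_{ij}=1-N_{ij}/n$ has $\gamma(B)\le2$. Its entries lie in $[0,1-c]$. Truncating the series $n/N_{ij}=\sum_tB_{ij}^t$ after $r$ terms gives
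$$\gamma\big((n/N_{ij})_{i,j}\big)\le2^r+\sqrt d\,(1-c)^r/c.$$
For $r=\lceil\frac14\log_2n\rceil$, this is at most $Cn^{1/2-\beta}$. Setting rows and columns to zero does not increase $\gamma$. ∎

**Lemma 9.** Let $Q,Q',B$ be deterministic, with $\gamma(Q),\gamma(Q')\le C\gamma_n$, and let $D=D_k$. Then
$$\sum_a\|\Lambda_aQ\Lambda_av\|^2\le C\gamma_n^2\|v\|^2,\tag{14}$$
$$\big\|\mathbb E[DQDBDQ'D]-\mathcal T(Q\mathcal T(B)Q')\big\|\le C\gamma_n^2\|B\|.\tag{15}$$

*Proof.* Write $Q=UV$, where the rows of $U$ and the columns of $V$ have squared norm at most $C\gamma_n$. Let $U_r$ and $V_r$ be the diagonal matrices formed from column $r$ of $U$ and row $r$ of $V$. Then $\sum U_rU_r^*$ and $\sum V_r^*V_r$ have norm at most $C\gamma_n$. Do the same for $Q'$.

We have
$$(\Lambda_aQ\Lambda_av)_i=(T^{1/2})_{ia}\sum_rU_{ir}(T^{1/2}V_rv)_a.$$
Apply Cauchy–Schwarz in $r$, then sum over $i$ and over $a$. This gives (14).

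Expanding the fourth moments, the difference in (15) equals
$$\mathcal T(Q)B\mathcal T(Q')+\sum_{a,b}\Lambda_aQ\Lambda_bB\Lambda_aQ'\Lambda_b+(\mathbb Ex^4-3)\sum_a(\Lambda_aQ\Lambda_a)B(\Lambda_aQ'\Lambda_a).$$
The first term is bounded by (4), and the third by (3) and (14). The second has entries $\sum_{j,m}Q_{ij}B_{jm}Q'_{ml}T_{im}T_{jl}$. It therefore equals $\sum_{r,t}(U_rTU_t')B^\top(V_rTV_t')$, and (3) applies. ∎

**Lemma 10.** Let $B_0,\dots,B_n$ be an adapted sequence of complex symmetric matrices of size at most $Cn$, with increments $\Delta_k$. Suppose that, for some $\omega>0$ and every integer $p\ge2$,
$$\|B_0\|\le\omega,\qquad \|\mathbb E_{k-1}\Delta_k\|\le\omega/n,\qquad \mathbb E\|\Delta_k\|_F^{2p}\le C_p\omega^{2p},$$
$$\mathbb E_{k-1}\Delta_k^*\Delta_k\preceq\frac Cn\big(B_{k-1}^*B_{k-1}+\omega^2I\big).$$
Then, for each fixed $\epsilon>0$, $\max_k\|B_k\|\le n^\epsilon\omega$ w.o.p.

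*Proof.* We first show that, for Hermitian $B$ and $\Delta$,
$$\operatorname{tr}(B+\Delta)^{2p}\le\operatorname{tr}B^{2p}+2p\operatorname{tr}B^{2p-1}\Delta+4^p\big(W+\|\Delta\|_F^{2p}\big),\qquad W=\operatorname{tr}B^{2p-2}\Delta^2.\tag{16}$$
A word in the expansion with $j\ge2$ letters $\Delta$ satisfies
$$|\operatorname{tr}B^{l_1}\Delta\cdots B^{l_j}\Delta|\le\prod_i\big\||B|^{l_i/2}\Delta|B|^{l_{i+1}/2}\big\|_F,$$
with cyclic indices. Let $t_i=(l_i+l_{i+1})/(2p-2)\le1$, and work in an eigenbasis of $B$. By the weighted AM–GM and Hölder inequalities, the square of the $i$th factor is at most
$$\sum_{a,b}|\Delta_{ab}|^2|\lambda_a|^{l_i+l_{i+1}}\le W^{t_i}\|\Delta\|_F^{2(1-t_i)}.$$
The product is thus at most $W^t\|\Delta\|_F^{2p(1-t)}$, where $t=(2p-j)/(2p-2)\in[0,1]$. This proves (16).

Apply (16) to the dilations $\tilde B_k=\begin{pmatrix}0&B_k\\B_k^*&0\end{pmatrix}$. By complex symmetry, the variance hypothesis also holds with the adjoints on the right. So $\phi_k=\mathbb E\operatorname{tr}\tilde B_k^{2p}$ satisfies
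$$\phi_k\le(1+C_p/n)\phi_{k-1}+C_p\omega^{2p}.$$
Hence $\phi_k\le C_pn\omega^{2p}$, and Markov's inequality finishes the proof. ∎

### 4.2 Reduction to bounded entries

Let $\ell=n^\tau$, where $\tau\in(0,\beta)$ is a small constant fixed in §4.3. Let $\xi$ be $x1_{\{|x|\le\ell\}}$, centered and standardized. For large $n$, we have $|\xi|\le3\ell$, $\mathbb E\xi^4\le C$ and $\mathbb E(x-\xi)^2\le C\ell^{-2}$. We claim that
$$\|H(x)-H(\xi)\|\to0\quad\text{almost surely}.\tag{17}$$

The matrices $W_k=H_k(x)-H_k(\xi)$ are independent and centered. For a unit vector $v$, (4) gives
$$\sum_{a,b}\|\Lambda_aA_k\Lambda_bv\|^2=v^*\mathcal T(A_k\mathcal T(I)A_k)v\le C/n.$$
Thus (9) and (14) yield $\|\sum_k\mathbb EW_k^2\|\le C(\ell^{-2}+n\gamma_n^2)\le n^{-\tau}$.

Next,
$$\|W_k\|_F\le Cn^{-1}\|x_k-\xi_k\|\,(\|x_k\|+\|\xi_k\|).$$
The Bai–Yin lemma [7, Lemma B.25] states that an iid double array with $\mathbb Eu^2<\infty$ satisfies $\max_{k\le Cm}|m^{-1}\sum_{a\le m}u_{ak}-\mathbb Eu|\to0$ almost surely. Apply it to $u=x^21_{\{|x|>t\}}$, for $t=0$ and for arbitrarily large $t$. It follows that $\max_k\|W_k\|\to0$ almost surely.

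Fix $\epsilon>0$ and put $W_k'=W_k1_{\{\|W_k\|\le\epsilon\}}$. Almost surely, eventually $W_k'=W_k$ for all $k$. By independence, $\sum_k\mathbb P(\|W_k\|>\epsilon)\to0$. Cauchy–Schwarz then gives $\|\sum_k\mathbb EW_k'\|\to0$.

We use the matrix Bennett inequality [14, Theorem 6.1]. For independent centered symmetric $V_k$ with $\|V_k\|\le b$ and $\|\sum\mathbb EV_k^2\|\le v$, it implies
$$\mathbb P\Big(\Big\|\sum V_k\Big\|\ge t\Big)\le2d\,\big(ev/(bt)\big)^{t/b}.$$
Take $V_k=W_k'-\mathbb EW_k'$, $b=2\epsilon$, $v=n^{-\tau}$ and $t=6\epsilon/\tau$. The bound is $O(n^{-2})$, which is summable in $d$. Since $\epsilon$ is arbitrary, (17) follows.

From now on we assume that $|x_{ak}|\le3\ell$ and $\mathbb Ex_{ak}^4\le C$.

### 4.3 Inserting the samples one at a time

**Proposition 11.** Fix $\epsilon>0$. Let $\ell^{-3}\le\eta\le1$ and $\operatorname{dist}(z,\operatorname{supp}\mu_d)\ge\epsilon$. Uniformly in such $z$, in $k$, and in deterministic unit vectors $u,v\in\mathbb C^d$, w.o.p.
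$$\|G\|\le\ell^{5/2},\qquad |u^\top(G-M)v|\le n^{-\beta/4},\qquad \|A_k-A_kD_kGD_kA_k-Q_k\|\le n^{-\beta/4}.$$

*Proof.* Let $\Psi_k=\mathcal T(Q_k)$. By (7), the entries of $Q_k$ are $O(1/n)$ and $\gamma(Q_k-A_k)\le C/n$. So $\gamma(Q_k)$ and $\|\Psi_k\|$ are at most $C\gamma_n$. Define
$$G_k=\Big(\sum_{l\le k}H_l+\sum_{l>k}\Psi_l-z\Big)^{-1},\qquad \theta_k=\|\mathcal T(G_k-M)\|.$$
Then $G_0=M$ and $G_n=G$. Let $k_*$ be the first $k$ with $\theta_k>n^{-\beta/2}$, or $\infty$ if there is none.

**Setup for one step.** Condition on $x_1,\dots,x_{k-1}$ and suppose that $k\le k_*$. Drop the index $k$ from $A,D,Q,\Psi$, and put
$$F=\Big(\sum_{l<k}H_l+\sum_{l>k}\Psi_l-z\Big)^{-1},\qquad \hat Q=A-ADG_kDA,$$
$$\Theta=\mathcal T(F-M),\qquad \Xi^\circ=DFD-\mathcal T(F),\qquad \Xi=\Xi^\circ+\Theta.$$
All these matrices are complex symmetric, and $F$ and $\Theta$ are fixed by the conditioning.

Write $Z\lesssim t$ if $(\mathbb E_{k-1}|Z|^p)^{1/p}\le C_p\ell^{C_0}t$ for every $p$, where $C_0$ is a numerical constant independent of $p$, $\tau$ and $\epsilon$. Only finitely many such exponents occur. We fix $\tau$ so small that all these factors $\ell^{C_0}$, and also $\ell^6$, are at most $n^{\beta/10}$.

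Since $\operatorname{Im}\Psi_l\preceq0$, the matrices $F$, $G_{k-1}$ and $G_k$ have norm at most $1/\eta$. For the same reason, $FF^*$ and $F^*F$ are at most $\operatorname{Im}F/\eta$. From $F-G_{k-1}=F\Psi G_{k-1}$ we get
$$\|\Theta\|\le\theta_{k-1}+C\gamma_n\eta^{-2}\le2n^{-\beta/2}\le\eta.$$
Together with $\operatorname{Im}M\preceq C\eta I$, this gives
$$\|\mathcal T(FF^*)\|+\|\mathcal T(F^*F)\|\le C.\tag{18}$$
It is essential that (18) loses no power of $\ell$.

The standard moment bounds for linear and quadratic forms [7, Lemma B.26] give
$$\|v^\top x_k\|_{L^p}\le C_p\ell\|v\|,\qquad \|x_k^\top Bx_k-\operatorname{tr}B\|_{L^p}\le C_p\ell^2\|B\|_F.\tag{19}$$
Using a moment of order at least $1/\tau$, we get $\|D\|\lesssim1$. Hence $\|\Xi\|\lesssim1$, and $\hat Q=VA=AV^\top$ with $V=I-ADG_kD$ and $\|V\|\lesssim1$.

For $B,B',v$ fixed by the conditioning, applying (19) entrywise gives
$$\|BDv\|\lesssim\max_j\|Be_j\|\,\|v\|,\qquad \|A\Xi^\circ B'\|_F\lesssim\Big(\sum_{i,j,m,l}|A_{ij}F_{jm}B'_{ml}|^2\Big)^{1/2}\lesssim n^{-1/2}\|B'\|_F.$$
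As in Lemma 9, factor $Q=B'B$ with $\|B'\|_F^2\le Cd\gamma_n$ and $\max_j\|Be_j\|^2\le C\gamma_n$. For unit $v$ we obtain
$$\|ADv\|+\|QDv\|+\|A\Xi^\circ Q\|_F\lesssim n^{-1/2},\qquad \|A\Xi^\circ QDv\|\lesssim\gamma_n.\tag{20}$$

The resolvent identity gives $G_kDA=FD\hat Q$ and $G_k=F-FD\hat QDF$. It also gives $\hat Q(I+DFDA)=A$. Comparing with $Q(I+\mathcal T(M)A)=A$, we find
$$Q-\hat Q=\hat Q\Xi Q=Q\Xi\hat Q.\tag{21}$$
Thus $\Delta_k=G_k-G_{k-1}$ satisfies
$$\Delta_k=-FD\hat QDF+F\Psi G_{k-1}=-FDQDF+G_kDA\Xi QDF+F\Psi G_{k-1}.\tag{22}$$

**The drift.** We have $\mathbb E[DQD]=\Psi$ and $G_{k-1}=F-G_{k-1}\Psi F$. So (21) and (22) give $\mathbb E_{k-1}\Delta_k=F\mathcal EF$, where
$$\mathcal E=\mathbb E_{k-1}[DQ\Xi QD]-\mathbb E_{k-1}[DQ\,\Xi\hat Q\Xi\,QD]-\Psi G_{k-1}\Psi.$$
By (15), the first term is $\mathcal T(Q\Theta Q)+O(\gamma_n^2/\eta)$. By (4), $\|\mathcal T(Q\Theta Q)\|\le C\|\Theta\|/n$. The last term is $O(\gamma_n^2/\eta)$.

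For the middle term, write
$$\Xi\hat Q\Xi=\Xi VA\Xi^\circ+\Xi^\circ AV^\top\Theta+\Theta\hat Q\Theta.$$
Testing against unit vectors and using (20) bounds it by $C\ell^{C_0}(n^{-1/2}\gamma_n+\|\Theta\|^2/n)$. Consequently
$$\|\mathcal E\|\le\frac Cn\big(\theta_{k-1}+n^{-3\beta/4}\big).$$
By (3) and (18),
$$\|\mathcal T(\mathbb E_{k-1}\Delta_k)\|\le\frac Cn\big(\theta_{k-1}+n^{-3\beta/4}\big),\qquad \|\mathbb E_{k-1}\Delta_k\|\le n^{-1-\beta/3}.\tag{23}$$

**The size of the increment.** Applied to a unit vector, the last two terms of (22) have norm $\lesssim n^{-1/2-\beta/2}$, by (20). Their Frobenius norms are therefore $\lesssim n^{-\beta/2}$. For the main term, (15), (4) and (18) give
$$\mathbb E_{k-1}\|FDQDFv\|^2\le C\big(n^{-1}+\gamma_n^2\eta^{-2}\big)\|Fv\|^2.$$
Since $\|F-G_{k-1}\|\le1$, it follows that
$$\mathbb E_{k-1}\Delta_k^*\Delta_k\preceq\frac Cn\big(G_{k-1}^*G_{k-1}+I\big).\tag{24}$$

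The conditional mean $F\Psi F$ of $FDQDF$ has Frobenius norm at most 1. The entries of $FDQDF$ are quadratic forms in $x_k$. By (18), their squared coefficients sum to
$$\sum_{a,b}\|F\Lambda_aQ\Lambda_bF\|_F^2=\operatorname{tr}\big[Q^*\mathcal T(F^*F)Q\,\mathcal T(FF^*)\big]\le C.$$
So (19) gives
$$\mathbb E_{k-1}\|\Delta_k\|_F^{2p}\le C_p(\ell^2)^{2p}.\tag{25}$$

Finally, $\Delta_k^\circ=\Delta_k-\mathbb E_{k-1}\Delta_k$ is the centered version of $-FDADF+FDADG_kDADF$. Use (19) and $|A_{ij}|\le C/n$ for the first term, and (20) for the second. This gives $|u^\top\Delta_k^\circ v|\lesssim\|u\|\|v\|/n$. Since $(\mathcal T(\Delta_k^\circ)v)_i=e_i^\top\Delta_k^\circ(Te_i\circ v)$, we also get
$$\|\mathcal T(\Delta_k^\circ)v\|\lesssim\|v\|/n,\qquad \|\mathcal T(\Delta_k^\circ)\|_F\lesssim n^{-1/2}.$$

**Summing the steps.** Let $\mathcal M_k=\sum_{l\le k\wedge k_*}\Delta_l^\circ$. By the last bounds, Lemma 10 applies to $\mathcal T(\mathcal M_k)$ and to $u^\top\mathcal M_kv$, with $\omega=n^{-1/3}$. So w.o.p. both are bounded by $n^{-1/4}$ for all $k$. On this event, (23) gives
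$$\theta_k\le Cn^{-3\beta/4}+\frac Cn\sum_{l<k}\theta_l\qquad(k\le k_*\wedge n).$$
By Gronwall's inequality, $\theta_k\le Cn^{-3\beta/4}<n^{-\beta/2}$. Hence $k_*=\infty$ w.o.p. Together with (23), this proves the second claim.

By (23), (24) and (25), Lemma 10 also applies to $G_{k\wedge k_*}$, with $\omega=\ell^2$. This proves the first claim.

For the third claim, reorder the samples so that the given index is $n$. By (21) and (20), $\|\hat Q-Q\|=\|VA\Xi Q\|\lesssim n^{-\beta/2}$, and Markov's inequality applies. ∎

### 4.4 No eigenvalues away from the support

Deterministically, $\|H\|\le Cd\ell^2\le n^2$. Take an $\ell^{-3}$-net of polynomial size in
$$\{t\in[-n^2,n^2]:\operatorname{dist}(t,\operatorname{supp}\mu_d)\ge\epsilon\}.$$
An eigenvalue in this set would force $\|G(t+i\ell^{-3})\|\ge\ell^3/\sqrt2$ at some point of the net. By Proposition 11, w.o.p. this does not happen.

### 4.5 Every point of the support is near an eigenvalue

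A component of the support can have vanishing mass, so this direction does not follow from Theorem 1. We use a deterministic criterion for a gap.

**Lemma 12.** The supports of the $\mu_d$ are uniformly bounded. Moreover, for each $\Gamma\ge1$ there is $\eta_1\in(0,1]$, independent of $d$, with the following property. If $z_0=t+i\eta_1$ and
$$|t|,\quad \|M(z_0)\|,\quad \|\Pi(z_0)\|,\quad \max_k\|Q_k(M(z_0))\|$$
are all at most $\Gamma$, then $t\notin\operatorname{supp}\mu_d$.

*Proof.* By (5), there is $r_0>0$ such that $\|M\|\le r_0$ implies both $\|\mathcal R(M)\|\le C$ and $\|\mathcal L_z\|\le1/2$. For $|z|>C+2/r_0$, the first bound improves $\|M\|\le r_0$ to $\|M\|\le r_0/2$. By continuity from $i\infty$, we have $\|M\|\le r_0$ throughout this region of $\mathbb C^+$. There (8) bounds $\Pi$, and Stieltjes inversion gives the first claim.

For the second claim, let constants depend on $\Gamma$. At $z_0$, the matrices
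$$U_k=(I+\mathcal T(M)A_k)^{-1}=I-\mathcal T(M)Q_k$$
are bounded. By (5), so is $M^{-1}=T-z_0-\sum_k\mathcal T(A_kU_k\mathcal T(M)A_k)$. With $\Pi_0=\Pi(z_0)$, (8) therefore gives $\mathcal L_{z_0}(\Pi_0)\preceq\Pi_0-2c_1I$ for a constant $c_1>0$.

A Neumann series for the $U_k$, together with (5), gives a constant $r_1\in(0,1]$ such that
$$\|M(z)-M(z_0)\|\le r_1\quad\Longrightarrow\quad\mathcal L_z(\Pi_0)\preceq\Pi_0-c_1I.$$
For such $z$, let $b$ be the least number with $\Pi(z)\preceq b\Pi_0$. Since $\mathcal L_z$ is positive, (8) gives
$$\Pi(z)\preceq b\Pi_0+\big((\Gamma+1)^2-bc_1\big)I.$$
Minimality forces $bc_1\le(\Gamma+1)^2$. Hence $\|M'(z)\|\le\|\Pi(z)\|\le C_1:=\Gamma(\Gamma+1)^2/c_1$.

None of these constants depends on $\eta_1$, so we may take $\eta_1=\min\{1,r_1/(4C_1)\}$. By continuity along segments from $z_0$, the bounds $\|M(z)-M(z_0)\|\le r_1$ and $\|\Pi(z)\|\le C_1$ then hold on $\{z\in\mathbb C^+:|z-z_0|<2\eta_1\}$. Stieltjes inversion gives $\mu_d((t-\eta_1,t+\eta_1))=0$. ∎

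Fix $\epsilon>0$ and $t\in\operatorname{supp}\mu_d$. By (19), w.o.p. $\|A_kD_k\|_F^2\le C\|x_k\|^2/n\le C$ for all $k$. Suppose in addition that $\operatorname{dist}(t,\operatorname{spec}H)\ge\epsilon$. Then, at every point $z=t+i\eta$, the quantities
$$|t|,\quad \|G\|,\quad \|\operatorname{Im}G\|/\eta,\quad \max_k\|A_k-A_kD_kGD_kA_k\|$$
are at most $\Gamma-1$, for a constant $\Gamma=\Gamma(\epsilon)$.

Take $\eta=\eta_1(\Gamma)$. By Lemma 12, one of $\|M\|$, $\|\Pi\|$, $\|Q_k\|$ exceeds $\Gamma$ at this point. This is witnessed by deterministic unit vectors or by a deterministic index $k$. Proposition 11, with $\eta_1$ in place of $\epsilon$, shows that w.o.p. the corresponding random quantity exceeds $\Gamma-1$.

Hence w.o.p. $\operatorname{dist}(t,\operatorname{spec}H)<\epsilon$. Apply this on an $\epsilon$-net of the support. Together with §4.4, the Borel–Cantelli lemma and (17), this proves Theorem 2. ∎

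## 5. Proofs of the corollaries

### Corollary 3

Equation (1) defines a probability measure also for non-diagonal $R$, by [15] after shifting $z$ by $\|S\|$. Fix $z$ with $\eta$ large, so that $\|X\|\le1/\eta$ and $|e|\le1/2$.

By tightness, for each $\epsilon>0$ there is $p_0>0$ such that at most $\epsilon d$ of the $p_i$ are below $p_0$. Raising these to $p_0$ changes the estimators by rank at most $2\epsilon d$. It changes $X$ to a matrix $X'$ with $\|X-X'\|_1\le C\eta^{-2}(\epsilon d+\|X-X'\|_1)$. So we may assume that all $p_i\ge p_0$.

Let $v_k=(\varepsilon_{ik}/p_i)_i$ and $E_{ij}=n/N_{ij}-n/\mathbb EN_{ij}$. Then $nA_k$ is the sum of $v_kv_k^\top$, a bounded diagonal matrix, and $(\varepsilon_{ik}E_{ij}\varepsilon_{jk})_{i,j}$. Binomial concentration gives $\max|E_{ij}|=o_P(1)$ and $\|E\|_F=O_P(\sqrt d)$. In particular, (B) and (S) hold with probability tending to one. Since
$$\sum_a\|\Lambda_aE\Lambda_a\|_1\le\sum_a\|\Lambda_a\|_F\|E\Lambda_a\|_F\le C\sqrt d\,\|E\|_F,$$
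the sum in (M) is $O_P(d)$. Thus Theorem 1 applies conditionally on the pattern.

It remains to compare $M$ with $X$. We have
$$\mathcal R(X)=T-\sum_k\mathcal T\big(A_k(I+\mathcal T(X)A_k)^{-1}\mathcal T(X)A_k\big).$$
The rows of $A_k-v_kv_k^\top/n$ have norm $o_P(n^{-1/2})$, uniformly. So (4) gives, in operator norm,
$$\mathcal R(X)=T-\frac1n\sum_k\frac{\hat e_k}{1+\hat e_k}\mathcal T(v_kv_k^\top)+o_P(1),\qquad \hat e_k=\frac1nv_k^\top\mathcal T(X)v_k.$$

Now $\mathbb E\mathcal T(v_kv_k^\top)=R$ and $\mathbb E\hat e_k=e$. Concentration of quadratic forms gives $\max_k|\hat e_k-e|=o_P(1)$. An entrywise variance bound gives $\|n^{-1}\sum_k\mathcal T(v_kv_k^\top)-R\|_F=o_P(\sqrt d)$. Therefore $\mathcal R(X)$ equals
$$T-\frac{e}{1+e}R=\frac R{1+e}-S$$
up to an error of trace norm $o_P(d)$. Lemma 7 gives $\|M-X\|_1=o_P(d)$.

For diagonal $T$, the McDiarmid argument of Step 5 applies to the rows of data and pattern together. ∎

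### Corollary 4

Take $s=p$. With probability tending to one, all row sums of $\varepsilon$ are at most $2np$ and all column sums are at most $2dp$. Since $w_{ijk}\le p$, condition (B) then holds, and $\delta^2\le p^2+2dp^3\to0$.

Put $\kappa_2=y\rho^2+\sigma^2$ and $\kappa_r=y^{r-1}\rho^r$ for $r\ge3$. We claim that $\sum_k(A_k^r)_{ii}\to\kappa_r$ in $L^1$.

Expand this sum over the samples $k$ and the closed walks of length $r$ from $i$. Each nonzero term is at most $p^r$. So walks with fewer than $r$ distinct vertices contribute $O(1/(dp))$ in expectation.

For each remaining walk, condition on sample $k$ observing all its vertices. On any fixed set of distinct edges, the counts $N_{jl}-1$ converge jointly to independent Poisson$(\lambda)$ variables. Indeed, a sample covers one given edge with probability $p^2$, and two given edges with probability at most $p^3=o(1/n)$. We have $nd^{r-1}p^{2r}\to y^{r-1}\lambda^r$ and $\lambda\mathbb E(1+\mathsf N)^{-1}=\rho$. So the mean tends to $y^{r-1}\rho^r$ for $r\ge3$. For $r=2$ the single edge is used twice, and the mean tends to $y\lambda^2\mathbb E(1+\mathsf N)^{-2}=\kappa_2$.

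In the second moment of the sum over these walks, pairs with the same $k$ contribute $O(np^3)$. Pairs with different $k$ that share a vertex other than $i$ contribute $O(1/d)$. The other pairs factorize in the limit, by the same Poisson approximation. This proves the claim.

For $i\ne j$ and $r\ge2$, we have $|\sum_k(A_k^r)_{ij}|\le C^r\delta^2N_{ij}$, and $\mathbb EN_{ij}^2\le C$. Hence
$$\Big\|\mathcal T\Big(\sum_kA_k^r\Big)-\kappa_rI\Big\|_1=o_P(d).$$
The same holds for $r=1$ with $\kappa_1=0$, because $\|\mathcal T(\sum_kA_k)\|_F\le p\|T\|_F$.

Let $m$ be the Stieltjes transform of the stated law. For large $\eta$, it satisfies $z+1/m=\sum_r\kappa_r(-m)^{r-1}$. On the other hand,
$$\mathcal R(mI)=\sum_r(-m)^{r-1}\mathcal T\Big(\sum_kA_k^r\Big),$$
and (5) bounds the tail of this series geometrically. Lemma 7 gives $\|M-mI\|_1=o_P(d)$, and Theorem 1 finishes the proof. ∎

### Corollary 5

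Put $p=1-q$. The stated maximum is continuous in $y$, so we compute with $y=d/n$. Within a group $N_{ij}=np$, and between groups $N_{ij}=np(r-1)/(g-1)$. Thus Theorem 2 applies.

The nonzero eigenvalues of each $A_k$ are $y/p$, once, and $-yq/(p(r-1))$, with multiplicity $r-1$. Since $T=I$, the solution $M$ is diagonal. By uniqueness and the symmetry of the design, $M=mI$. Equation (2) becomes
$$z=\psi(m):=-\frac1m+\frac1d\sum_k\operatorname{tr}\big[A_k(I+mA_k)^{-1}\big]=\frac{h(u)-y}{pu},\qquad u=\frac{ym}p.$$

We locate the edge by the argument of Silverstein and Choi [16]. As $u$ runs over $(0,(r-1)/q)$,
$$m^2\psi'(m)=1-\frac1d\sum_k\operatorname{tr}\big[mA_k(I+mA_k)^{-1}\big]^2$$
decreases strictly from 1 to $-\infty$. So $\psi$ increases from $-\infty$ to a unique maximum $\psi(m_0)$ and then decreases.

The inverse of the increasing branch continues $m(z)$ analytically, with real values, along $(-\infty,\psi(m_0))$. This half-line therefore misses the support. Conversely, to the left of the support $m$ increases from 0 and satisfies $\psi'(m)m'=1$, so it never reaches $m_0$. Hence $\min\operatorname{supp}\mu_d=\psi(m_0)$.

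This number is positive exactly when $y<\max h$. The maximum of $h$ is attained where $1-qu/(r-1)=\sqrt q\,(1+u)$, and it equals $(1-\sqrt q)^2/(1+q/(r-1))$. ∎
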